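\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumitem,titlesec}
\usepackage[colorlinks=true]{hyperref}
\titlelabel{\thetitle.\quad}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{W_0^{1,p}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title{Payne's nodal set conjecture for the $p$-Laplacian\\ in convex planar domains and in Steiner symmetric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
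We prove that, for every $p>1$ and every bounded convex planar domain, the nodal line of every second Dirichlet eigenfunction of the $p$-Laplacian reaches the boundary. This extends the theorem of Melas and Alessandrini from $p=2$ to all $p$. No symmetry, boundary smoothness or simplicity of the eigenvalue is assumed. We also remove all boundary regularity assumptions from the theorem of Bobkov and Kolonitskii on least energy nodal solutions of $-\Delta_pu=f(u)$ in Steiner symmetric domains of any dimension.
\end{abstract}

\section{Introduction}

Let $1<p<\infty$, and let $\Omega\subset\R^N$, $N\geqslant2$, be a bounded connected open set. We study sign-changing weak solutions of
\begin{equation}\label{D}\tag{$\mathcal D$}
-\Delta_pu=f(u)\quad\text{in }\Omega,\qquad u\in\W(\Omega),
\end{equation}
where $\Delta_pu=\dv(|\nabla u|^{p-2}\nabla u)$. Functions in $\W(\Omega)$ are extended by zero, and $u^+=\max\{u,0\}$, $u^-=\min\{u,0\}$. Put $F(s)=\int_0^sf$, and let $\lambda_1(\Omega)<\lambda_2(\Omega)$ be the first two Dirichlet eigenvalues of $-\Delta_p$. We use the two classes of nonlinearities from \cite{BK}.

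\begin{enumerate}[leftmargin=0.8cm]
\item[I.] The \emph{superlinear} case. Here $f\in C^1(\R\setminus\{0\})$ is locally H\"older continuous on $\R$, and for some subcritical exponent $q>p$ and all $s\ne0$,
\[
|sf'(s)|+|f(s)|\leqslant C(|s|^{q-1}+1),\qquad f'(s)>(p-1)\frac{f(s)}s>0.
\]
In addition, $\limsup_{s\to0}f(s)/(|s|^{p-2}s)<\lambda_1(\Omega)$, and $0<\theta F(s)\leqslant sf(s)$ for some $\theta>p$ and all large $|s|$. The \emph{least energy nodal solutions} are exactly the minimizers of $E[v]=\int_\Omega(\frac1p|\nabla v|^p-F(v))\,dx$ over
\[
\mathcal M(\Omega)=\{v\in\W(\Omega):\ v^\pm\not\equiv0,\ E'[v]v^\pm=0\},
\]
see \cite[Section 1]{BK} and the references there.

\item[II.] The \emph{resonant} case $f(s)=\lambda_2(\Omega)|s|^{p-2}s$. Here a least energy nodal solution means any nontrivial solution, that is, a \emph{second eigenfunction}. It changes sign. One has
\begin{equation}\label{eq:l2}
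\lambda_2(\Omega)=\min\Bigl\{\max_\pm\frac{\int_\Omega|\nabla v^\pm|^p\,dx}{\int_\Omega|v^\pm|^p\,dx}:\ v\in\W(\Omega),\ v^\pm\not\equiv0\Bigr\},
\end{equation}
and for every minimizer $v$ there are $\alpha,\beta>0$ such that $\alpha v^++\beta v^-$ is a second eigenfunction, see \cite[Section 1]{BK} and \cite[Lemma 1.1]{Bob}.
\end{enumerate}

In both cases solutions are bounded and belong to $C^1(\Omega)$. Let $\mathcal Z(u)=\overline{\{x\in\Omega:u(x)=0\}}$ be the nodal set. The property we are after is
\begin{equation}\label{eq:payne}
\dist(\supp u^+,\partial\Omega)=\dist(\supp u^-,\partial\Omega)=\dist(\mathcal Z(u),\partial\Omega)=0 .
\end{equation}

Bobkov and Kolonitskii \cite{BK} proved that $\dist(\mathcal Z(u),\partial\Omega)=0$ under three hypotheses on $\Omega$. It has to be \emph{Steiner symmetric}, meaning that every line parallel to $e_1$ meets it in the empty set or in an interval centred on $\{x_1=0\}$. It has to satisfy the exterior ball condition. Finally, $\partial\Omega$ has to be of class $C^{1,\varsigma}$ near each point which admits an interior ball. Our first result dispenses with symmetry for convex planar domains. The second one removes the two regularity hypotheses in all cases.

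\begin{thm}\label{thm:convex}
Let $\Omega\subset\R^2$ be a bounded convex domain and $1<p<\infty$. Then every second eigenfunction $u$ of the Dirichlet $p$-Laplacian satisfies \eqref{eq:payne}. More precisely, $\{x\in\Omega:u(x)=0\}$ is a single simple $C^1$ arc on which $\nabla u\neq0$, and each of its ends leaves every compact subset of $\Omega$.
\end{thm}

\begin{thm}\label{thm:steiner}
Let $\Omega\subset\R^N$, $N\geqslant 2$, be a bounded Steiner symmetric domain, and let $f$ be superlinear or resonant. Then every least energy nodal solution of \eqref{D} satisfies \eqref{eq:payne}.
\end{thm}

For second eigenfunctions of the \emph{Laplacian} the question goes back to Payne \cite{Payne67}. The answer is negative in general \cite{HHN}, even for planar domains with one hole \cite{FL}. It is positive for Steiner symmetric domains \cite{Payne73,Dam}. Convex planar domains were treated by Melas \cite{Melas}, building on work of Lin \cite{Lin}, and by Alessandrini \cite{Al94} without smoothness. Two recent preprints cover convex domains of any dimension (Sun \cite{Sun}) and simply connected planar domains (Chen, Long and Zhang \cite{CLZ}). Both rest on identities specific to the Laplacian.

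For $p\ne2$, the results known to us all use polarization and therefore need a reflection symmetry. Besides \cite{BK}, these are its fractional counterpart \cite{BK2} and Bobkov's theorem on circularly symmetric domains \cite{Bob}, which retains the two regularity hypotheses. Theorem \ref{thm:convex} appears to be the first result for $p\neq2$ on a class of domains without symmetry.

\medskip
Section \ref{sec:aux} collects the tools, and Section \ref{sec:proof} contains the proofs. Theorem \ref{thm:convex} is proved in two steps. In the first step we consider smooth $p$-homogeneous Lagrangians and show that a solution of Morse index one cannot have a closed nodal line. The scheme is that of Melas: Lin's argument gives nondegeneracy, and the domain is deformed to a disc. Along the deformation we keep track of the Morse index only, since minimality may be lost. In the second step we show that a second eigenfunction with a closed nodal line would produce such a solution. Plain regularization does not suffice, because the approximations may converge to a different eigenfunction. We select the given one by a translation invariant penalty, and then remove the penalty using a uniform version of Lin's argument. Theorem \ref{thm:steiner} is proved by the moving polarization of \cite{BK}, with the contradiction obtained at an interior point instead of a boundary point. Section \ref{sec:disc} lists what remains open.

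\section{Auxiliary facts}\label{sec:aux}

For linear equations, ``unique continuation'' refers to the following consequence of \cite{Al12}. Consider a uniformly elliptic equation in divergence form in a connected planar open set, with bounded principal and first order coefficients and a potential in $L^q$, $q>1$. If a solution vanishes on a nonempty open subset, then it vanishes identically.

\subsection{Behaviour near a singular zero}

We identify $\R^2$ with $\mathbb C$. The next lemma combines the method of Hartman and Wintner \cite{HW} with a quasiconformal change of variables in the manner of Bers and Nirenberg \cite{BN}. The unique continuation for planar $p$-Laplace equations which it yields was obtained by Mercuri \cite{Mer1,Mer2}. We need the precise form \eqref{eq:asym}, so we give a proof. The facts on quasiconformal maps which we use can be found in \cite{AIM}.

\begin{lemma}\label{lem:HW}
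Near $0\in\mathbb C$, let $w$ be real and $C^1$, and let $g$ be complex and continuous, with $w(0)=g(0)=0$. Assume that $g\in W^{1,2}_{\rm loc}(\{g\ne0\})$ and that, for some $k<1$ and $\gamma>0$,
\[
|\nabla w|^\gamma\leqslant C|g|\ \text{ everywhere},\qquad |g_{\bar z}|\leqslant k|g_z|+C(|g|+|w|^\gamma)\ \text{ a.e.\ in }\{g\neq0\}.
\]
Then either $w\equiv0$ near $0$, or there are a quasiconformal map $\chi:\mathbb C\to\mathbb C$ fixing $0$ and $1$, an integer $m\geqslant1$ and $c\ne0$ such that
\begin{equation}\label{eq:asym}
g(z)=(c+o(1))\chi(z)^m,\qquad w(z)=O\bigl(|z|\,|g(z)|^{1/\gamma}\bigr)\quad\text{as }z\to0.
\end{equation}
If $g(\bar z)=\overline{g(z)}$, then $\chi$ can be chosen with the same symmetry.
\end{lemma}

\begin{proof}
Write $g=g_1+ig_2$. On $\{g\ne0\}$ we have $|Dg|^2\leqslant C\det Dg+C'$ near $0$. Let $\eta$ be a cut-off function and $T(s)=\operatorname{sign}(s)(|s|-\tau)^+$, $\tau>0$. Since $\eta^2T(g_1)$ has compact support in $\{g\ne0\}$,
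\[
\int_{\{|g_1|>\tau\}}\eta^2\det Dg=-\int2\eta T(g_1)\,d\eta\wedge dg_2\leqslant C\Bigl(\int_{\{|g_1|>\tau\}}\eta^2|Dg|^2\Bigr)^{1/2}.
\]
So the last integral is bounded uniformly in $\tau$. The same applies to $g_2$, and hence $g\in W^{1,2}$ near $0$. As $Dg=0$ a.e.\ on $\{g=0\}$, in a small disc we can write $g_{\bar z}=\mu g_z+h$ with $|\mu|\leqslant k$ and $|h|\leqslant C(|g|+|w|^\gamma)$.

Extend $\mu$ by zero, and let $\chi$ be the quasiconformal solution of $\chi_{\bar z}=\mu\chi_z$ fixing $0$ and $1$. In the symmetric case we take $\mu(\bar z)=\overline{\mu(z)}$, and $\chi$ is symmetric by uniqueness. Put $\tilde g=g\circ\chi^{-1}$, and recall that $D\chi^{-1}\in L^q_{\rm loc}$ for some $q>2$. Morrey's inequality in the disc of radius $|\zeta|$ gives $|w(\chi^{-1}(\zeta))|^\gamma\leqslant C\max_{|t|\leqslant|\zeta|}|\tilde g(t)|$. By the chain rule,
\begin{equation}\label{eq:dbar}
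|\bar\partial\tilde g(\zeta)|\leqslant\omega(\zeta)\max_{|t|\leqslant|\zeta|}|\tilde g(t)|,\qquad\omega=C|D\chi^{-1}|.
\end{equation}
Fix a small $R$ such that $\frac1\pi\int_{B_R}\omega(t)|\zeta-t|^{-1}dA(t)\leqslant\frac14$ for all $\zeta$. Put $q_m=\tilde g/\zeta^m$ and $M_m=\sup_{B_R}|q_m|$.

Suppose that $q_{m-1}$ is continuous and vanishes at $0$, which is true for $m=1$. It also satisfies \eqref{eq:dbar}. Let $I$ be the Cauchy transform of $\one_{B_R}\bar\partial q_{m-1}$. Then $q_{m-1}-I$ is holomorphic in $B_R$ and bounded by $\frac54M_{m-1}$. With $Y_\varepsilon=\sup_{B_R}|q_{m-1}(\zeta)|/(|\zeta|+\varepsilon)$ we have
\[
|I(\zeta)-I(0)|\leqslant\frac{Y_\varepsilon}\pi\int_{B_R}\omega(t)\frac{(|t|+\varepsilon)|\zeta|}{|t||\zeta-t|}\,dA(t)\leqslant\frac{Y_\varepsilon}2(|\zeta|+\varepsilon),
\]
where we used $|\zeta|\leqslant|t|+|\zeta-t|$ in the term with $\varepsilon$. The Schwarz lemma now gives $Y_\varepsilon\leqslant5M_{m-1}/R$, and so $M_m\leqslant5M_{m-1}/R$. Thus $q_m$ is bounded and $\bar\partial q_m\in L^q$, whence $q_m$ is continuous at $0$.

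If $q_m(0)=0$ for all $m$, then $|\tilde g(\zeta)|\leqslant M_0(5|\zeta|/R)^m$ for all $m$, and $g$ and $w$ vanish near $0$. Otherwise we obtain the first relation in \eqref{eq:asym}. The second one follows by integrating $\nabla w$ over $[0,z]$, because $|\chi|\leqslant C|\chi(z)|$ on this segment by quasisymmetry.
\end{proof}

\subsection{Homogeneous Lagrangians}

An \emph{oval} is a bounded convex planar domain whose boundary is smooth and has positive curvature. Its outer normal is denoted by $\nu$. We call $\cL(x,s,\xi)$ \emph{admissible} if it is smooth on $\R^2\times(\R^3\setminus\{0\})$, positively $p$-homogeneous in $(s,\xi)$, independent of $x$ for large $|x|$, and $\cL_{\xi\xi}$ is positive definite. A \emph{solution for $\cL$} in an oval $\Omega$ is a nontrivial weak solution $v\in\W(\Omega)$ of
\[
\cE_\cL(v):=\cL_s(x,v,\nabla v)-\dv\cL_\xi(x,v,\nabla v)=0 .
\]
With $\kappa=1$ and some $C_0$, every admissible $\cL$ satisfies
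\begin{equation}\label{eq:struct}
\begin{gathered}
C_0^{-1}(\kappa|s|+|\xi|)^{p-2}\leqslant\cL_{\xi\xi}\leqslant C_0(\kappa|s|+|\xi|)^{p-2},\\
|\cL_s|+|\cL_\xi|+|\cL_{x\xi}|\leqslant C_0|(s,\xi)|^{p-1},\qquad|\cL_{s\xi}|\leqslant C_0\bigl(|s|^{p-2}+|(s,\xi)|^{p-2}\bigr).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:reg}
Let an admissible $\cL$ satisfy \eqref{eq:struct} with some $\kappa\in(0,1]$, and let $v$ be a solution in an oval $\Omega$. Then $\|v\|_{C^{1,\alpha}(\overline\Omega)}\leqslant C\|v\|_p$, where $\alpha$ and $C$ depend only on $p$, $C_0$, and the diameter and $C^2$ character of $\Omega$. On a compact subset of $\Omega$, the dependence on the $C^2$ character is replaced by dependence on the distance to $\partial\Omega$.
\end{lemma}

\begin{proof}
By \eqref{eq:struct}, $\cL_\xi\cdot\xi\geqslant c|\xi|^p-C|s|^p$. So the De Giorgi--Moser theory bounds $v$ and a H\"older seminorm of $v$ by $C\|v\|_p$, and we may normalize $|v|\leqslant1$. If $\kappa|s|$ in \eqref{eq:struct} is replaced by a constant in $[0,1]$, the gradient estimate is \cite[Theorem 1]{Lieb} and its interior version, uniformly in that constant. The proof there applies without change. It compares $v$, in a small ball or half-ball centred at $x_0$, with the solution $h$ of $\dv\cL_\xi(x_0,v(x_0),\nabla h)=0$ having the same boundary values. Ellipticity is used only for this frozen equation, in which $\kappa|v(x_0)|$ is a constant in $[0,1]$. The comparison uses the growth of $\cL_s$ and the H\"older continuity of $\cL_\xi$ in $(x,s)$, both given by the second line of \eqref{eq:struct}.
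\end{proof}

Let $S(v)=\{x\in\overline\Omega:v(x)=0,\ \nabla v(x)=0\}$ be the set of \emph{singular zeros}. In $\overline\Omega\setminus S(v)$ a solution is smooth by Schauder theory. Dividing the equation by $|(v,\nabla v)|^{p-2}$, we find there
\begin{equation}\label{eq:nondiv}
a^{ij}\partial_{ij}v+b\cdot\nabla v+cv=0
\end{equation}
with bounded coefficients and a uniformly elliptic matrix $(a^{ij})$. In particular, Hopf's lemma is available.

\begin{lemma}\label{lem:zeros}
Let $v$ be an eigenfunction of the $p$-Laplacian in a planar domain, or a solution for an admissible $\cL$ in an oval. Then the interior singular zeros of $v$ are isolated. If $v$ has at most two nodal domains, there are none. In the second case $S(v)$ is finite.
\end{lemma}

\begin{proof}
For a solution of \eqref{eq:nondiv}, Lemma \ref{lem:HW} applies at each interior singular zero with $g=\partial_2v+i\partial_1v$ and $\gamma=1$. For an eigenfunction with eigenvalue $\lambda$ we take $g=|\nabla v|^{p-2}(\partial_2v+i\partial_1v)$ and $\gamma=p-1$. Indeed, $v$ is $C^2$ where $\nabla v\ne0$, and a computation in a frame aligned with $\nabla v$ gives
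\[
|g_{\bar z}|\leqslant|1-2/p|\,|g_z|+\tfrac\lambda2|v|^{p-1}.
\]
By the lemma, the interior of $\{v=0\}$ is relatively closed, hence empty. So \eqref{eq:asym} holds at every interior singular zero, which is thus an isolated zero of $\nabla v$ of index $-m\leqslant-1$.

By \cite[Lemma 3.1]{AM}, near an isolated critical point of index $-m$ the level set of a $C^1$ function consists of $m+1$ simple curves crossing at that point. Hence at least four sectors of alternating signs meet there. By the Jordan curve theorem, $v$ has at least three nodal domains.

Finally, let $0\in S(v)\cap\partial\Omega$, where $\Omega$ is locally $\{x_2>\phi(x_1)\}$ and $\phi(0)=\phi'(0)=0$. Put
\begin{equation}\label{eq:flat}
w(x_1,x_2)=v(x_1,x_2+\phi(x_1))\ \text{ for }x_2\geqslant0,\qquad w(x_1,-x_2)=-w(x_1,x_2).
\end{equation}
Then $w$ is $C^1$ and satisfies an equation of the form \eqref{eq:nondiv} in each half-disc. Lemma \ref{lem:HW} applies to the symmetric function $g=\partial_2w+i\partial_1w$, and $0$ is isolated in $S(v)$.
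\end{proof}

For a solution $v$ in an oval, let
\[
Q(\varphi,\psi)=\int_\Omega\bigl(\cL_{\xi\xi}\nabla\varphi\cdot\nabla\psi+\cL_{s\xi}\cdot\nabla(\varphi\psi)+\cL_{ss}\varphi\psi\bigr)dx,\qquad Q(\varphi)=Q(\varphi,\varphi),
\]
with coefficients evaluated at $(x,v,\nabla v)$, and let $L$ be the associated operator. Homogeneity gives $Lv=0$ off $S(v)$. If $\cL$ does not depend on $x$, then also $L\partial_iv=0$. We say that $v$ has \emph{index at most one} if $Q$ is not negative definite on any two-dimensional subspace of $C_c^\infty(\Omega\setminus S(v))$. This property passes to nontrivial $C^1$ limits of solutions, also when the ovals and the Lagrangians vary and converge smoothly.

We call a nodal domain $V$ of $w\in C(\overline\Omega)$ a \emph{Dirichlet} nodal domain if $w=0$ on all of $\partial V$. The following is a version of Courant's theorem.

\begin{lemma}\label{lem:courant}
Let $v$ have index at most one. Let $w=v$, or let $\cL$ be independent of $x$ and $w=\partial_1v+tv$ with $t\in\R$. If $w$ has two Dirichlet nodal domains $V_1,V_2$, then it has no other nodal domain.
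\end{lemma}

\begin{proof}
Put $\psi_i=w\one_{V_i}$. Let $\eta_r$ vanish within distance $r$ of the finite set $S(v)$ and equal $1$ beyond distance $2r$, with $|\nabla\eta_r|\leqslant C/r$. Testing $Lw=0$ with $\eta_r^2\psi_i$ gives
\[
Q(\eta_r\psi_i)=\int\psi_i^2\,\cL_{\xi\xi}\nabla\eta_r\cdot\nabla\eta_r\leqslant C\int|(v,\nabla v)|^p|\nabla\eta_r|^2\to0\quad\text{as }r\to0 .
\]
Suppose that there is a third nodal domain. By unique continuation, no nontrivial combination of $\psi_1,\psi_2$ solves $L\psi=0$ in $\Omega\setminus S(v)$. So there are $\varphi_j\in C_c^\infty(\Omega\setminus S(v))$ with $Q(\psi_i,\varphi_j)=-\delta_{ij}$. As $r\to0$, the matrix of $Q$ on the two functions $\eta_r\psi_i+\tau\varphi_i$ tends to $-2\tau\,\mathrm{Id}+O(\tau^2)$. This is negative definite for small $\tau>0$, and smoothing the two functions gives a contradiction.
\end{proof}

Denote by $\cC(\cL,\Omega)$ the set of sign-changing solutions of index at most one with $\partial_\nu v<0$ on $\partial\Omega$. By the last two lemmas, every $v\in\cC(\cL,\Omega)$ has exactly two nodal domains and $S(v)=\emptyset$. Hence $v$ and the coefficients of $L$ are smooth in $\overline\Omega$. Since $v$ changes sign, $0$ is the second Dirichlet eigenvalue of $L$. Moreover,
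\begin{equation}\label{eq:pos}
Q(\varphi)\geqslant0\quad\text{for all }\varphi\in H_0^1(\Omega)\text{ with }Q(v^+,\varphi)=0 .
\end{equation}
Indeed, if $Q(\varphi)<0$, then $Q\geqslant0$ on the $Q$-orthogonal complement of $\varphi$. This complement contains $v^+$, and $Q(v^+)=0$. It follows that $Lv^+=0$, contrary to unique continuation.

For a function $v\in C^2(\overline\Omega)$ which vanishes on $\partial\Omega$ and has no singular zeros, put $\mu_v=\cL(x,0,\nabla v)$ on $\partial\Omega$. By Euler's identity, $p(p-1)\mu_v=\cL_{\xi\xi}\nabla v\cdot\nabla v>0$. Integration by parts gives the Pohozaev identity for translations,
\begin{equation}\label{eq:force}
(p-1)\int_{\partial\Omega}\mu_v\,\nu=-\int_\Omega\cE_\cL(v)\nabla v-\int_\Omega\cL_x(x,v,\nabla v).
\end{equation}
The derivative of $\mu_v$ in a direction $\psi$ vanishing on $\partial\Omega$ is $p\,\mu_v\,\partial_\nu\psi/\partial_\nu v$. The next lemma is essentially the argument of Lin \cite{Lin}.

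\begin{lemma}\label{lem:lin}
Let $v\in\cC(\cL,\Omega)$, let $\psi\in C^1(\overline\Omega)$ vanish on $\partial\Omega$, and put $g=\partial_\nu\psi/\partial_\nu v$. Assume that $\int_{\partial\Omega}\mu_v\nu=\int_{\partial\Omega}\mu_vg\,\nu=0$. Then there is $c$ with $|c|\leqslant\max|g|$ such that either $\partial_\nu(\psi-cv)\equiv0$, or $\psi-cv$ has three nodal domains whose closures meet $\partial\Omega$.
\end{lemma}

\begin{proof}
Place the origin in $\Omega$, so that $x\cdot\nu>0$. Choose $c$ such that $h=\mu_v(g-c)$ is orthogonal to $x\cdot\nu$. Then $h$ is orthogonal to all functions $a\cdot\nu+b\,x\cdot\nu$. Assume that $h\not\equiv0$, so that $h$ changes sign.

Suppose that two points divide $\partial\Omega$ into an arc where $h\geqslant0$ and an arc where $h\leqslant0$. The curve $\nu/(x\cdot\nu)$ bounds the polar body of $\Omega$, which is strictly convex. The line through the images of the two points therefore gives a function $a\cdot\nu+b\,x\cdot\nu$ which is positive inside the first arc and negative inside the second. This contradicts orthogonality.

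Hence $h$ has alternating signs at four cyclically ordered points. By the Jordan curve theorem, at least three of the nodal domains of $\psi-cv$ adjacent to these points are distinct.
\end{proof}

\subsection{Polarization}

For $x=(x_1,x')\in\R^N$ let $\sigma_a(x)=(2a-x_1,x')$. The polarization $P_au$ equals $\min\{u,u\circ\sigma_a\}$ in $\{x_1\geqslant a\}$ and $\max\{u,u\circ\sigma_a\}$ in $\{x_1<a\}$. It commutes with taking positive and negative parts and preserves all the integrals in the definitions of $E$, $\mathcal M(\Omega)$ and \eqref{eq:l2}. If $\Omega$ is Steiner symmetric and $a\geqslant0$, then $P_au^+\in\W(\Omega)$ for all $u\in\W(\Omega)$. See \cite{BS} and \cite[Section 2]{BK}. This gives the following fact from \cite{BK}.

\begin{lemma}\label{lem:pol}
Let $\Omega$ be Steiner symmetric, let $u$ be a least energy nodal solution of \eqref{D}, and let $a\geqslant0$. If $P_au^-\in\W(\Omega)$, then $\alpha P_au^++\beta P_au^-$ solves \eqref{D} for some $\alpha,\beta>0$.
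\end{lemma}

\section{Proof of the main results}\label{sec:proof}

\subsection{Theorem \ref{thm:convex}, first step: smooth Lagrangians}

In this subsection $\cL$ is admissible, independent of $x$, and invariant under rotations of $\xi$. We begin with compactness. The use of the functions $\partial_1v+tv$ is taken from Melas \cite{Melas}.

\begin{lemma}\label{lem:compact}
Let ovals $\Omega_k$ converge smoothly to an oval $\Omega$. If all the sets $\cC(\cL,\Omega_k)$ are nonempty, then so is $\cC(\cL,\Omega)$.
\end{lemma}

\begin{proof}
Take $v_k\in\cC(\cL,\Omega_k)$ with $\|v_k\|_p=1$. By Lemma \ref{lem:reg}, a subsequence converges in $C^1$ up to the boundary to a solution $v$ of index at most one with $\partial_\nu v\leqslant0$. By Lemmas \ref{lem:zeros} and \ref{lem:courant}, $S(v)$ is a finite subset of $\partial\Omega$, and $\{v>0\}$ is connected. It suffices to prove that $S(v)=\emptyset$. Indeed, the interior zeros of $v_k$ then stay away from the boundary, so $v$ has an interior zero, and $v$ changes sign there.

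Suppose that $0\in S(v)$ and $\Omega\subset\{x_2>0\}$. Let $w$ be given by \eqref{eq:flat}. Then $g=\partial_2w+i\partial_1w=(c+o(1))\chi^m$ with a symmetric $\chi$. Since $g\geqslant0$ on the real axis, $c>0$ and $m$ is even.

By quasisymmetry, for small $\varepsilon>0$ the map $\chi$ sends the sectors $\{0\leqslant x_2\leqslant\pm\varepsilon x_1\}$ into the sectors of opening $\pi/(4m)$ in the upper half-plane which adjoin the corresponding real half-axes. On the two rays $x_2=\varepsilon|x_1|$, quasisymmetry also gives $|\chi(z)|\leqslant C|\chi(z)-\chi(\bar z)|=2C\operatorname{Im}\chi(z)$. Hence, near $0$, we have $\partial_2w>0$ in both sectors, and $\operatorname{sign}(x_1)\,\partial_1w\geqslant c'|g|$ on the rays, with $c'>0$. Also $w=o(|g|)$ by \eqref{eq:asym}, and $\phi'(x_1)\to0$. Returning to $v$, we obtain two arcs in $\Omega$ issuing from $0$, a right one $\gamma_+$ and a left one $\gamma_-$, such that
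\begin{equation}\label{eq:arcs}
v>0\ \text{ and }\ \pm\partial_1v>0\ \text{ on }\gamma_\pm,\qquad v/\partial_1v\to0\ \text{ as }x\to0\text{ along }\gamma_\pm .
\end{equation}

Put $w_t=\partial_1v+tv$. On $\partial\Omega$ we have $w_t=\nu_1\partial_\nu v$. So, apart from the points of $S(v)$, this function is positive on the left arc $\Gamma_+=\{\nu_1<0\}$ and negative on the right arc $\Gamma_-=\{\nu_1>0\}$. From left to right, the four arcs at the origin are $\Gamma_+,\gamma_-,\gamma_+,\Gamma_-$. By \eqref{eq:arcs}, $\pm w_t>0$ on an initial piece of $\gamma_\pm$, which can be chosen locally uniformly in $t$. Let $V_\pm(t)$ be the nodal domain of $w_t$ containing this piece, and let
\[
T_\pm=\{t\in\R:\ V_\pm(t)\text{ is a Dirichlet nodal domain}\}.
\]

We have $t\notin T_\pm$ exactly when the initial piece of $\gamma_\pm$ can be joined to $\Gamma_\pm$ by a compact path on which $\pm w_t>0$. This is an open condition, so $T_\pm$ are closed. Because of the order of the four arcs, the two joined curves would have to cross if both existed. Thus $T_+\cup T_-=\R$. Since $w_t\not\equiv0$ on $\partial\Omega$, Lemma \ref{lem:courant} gives $T_+\cap T_-=\emptyset$.

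Finally, join the far end of $\gamma_\pm$ to a point of $\Gamma_\pm\setminus S(v)$ through $\{v>0\}$. If $\pm t$ is large, then $\pm w_t>0$ on this path and on all of $\gamma_\pm$. So neither $T_+$ nor $T_-$ is the whole line. This contradicts the connectedness of $\R$.
\end{proof}

\begin{prop}\label{prop:smooth}
The set $\cC(\cL,\Omega)$ is empty for every oval $\Omega$.
\end{prop}

\begin{proof}
Let $v\in\cC(\cL,\Omega)$. We first show that the Dirichlet kernel of $L$ is spanned by $v$. If $\psi$ belongs to it, then \eqref{eq:force} and its linearization give the hypotheses of Lemma \ref{lem:lin}. Since $0$ is the second eigenvalue of $L$, Courant's theorem excludes three nodal domains for $\psi-cv$. So $\psi-cv$ has zero Cauchy data on $\partial\Omega$ and vanishes identically.

Assume that $0\in\Omega$. The Minkowski combinations $\Omega_\tau=(1-\tau)\Omega+\tau B_1$, $\tau\in[0,1]$, are ovals with support functions $h_\tau>0$. We continue $v$ to solutions in $R\,\Omega_\tau$ with fixed $L^2$ norm, treating $R$ as an unknown. Pull the problem back to a fixed domain and work in $C^{2,\alpha}$. The linearization in $(v,R)$ is Fredholm of index zero. If the boundary moves with normal velocity $V$, the shape derivative $v'$ satisfies $Lv'=0$ and $v'=-V\partial_\nu v$ on the boundary. Green's formula for $v$ and $v'$ gives
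\begin{equation}\label{eq:hadamard}
\int_{\partial(R\Omega_\tau)}\mu_vV=0 .
\end{equation}
For an element of the kernel of the linearization we have $V=R'h_\tau(\nu)$, so $R'=0$. Then $v'$ is a multiple of $v$, and $v'=0$ by the normalization.

The implicit function theorem thus gives a local branch. It stays in the class $\cC$, because the first eigenvalue of $L$ stays negative, the third stays positive, and $0$ remains an eigenvalue. Using \eqref{eq:hadamard} with $V=R'h_\tau+R\,\partial_\tau h_\tau$, we get $|R'|\leqslant CR$, where $C$ depends only on $\Omega$. By Lemma \ref{lem:compact}, there is a largest $\tau\in[0,1]$ such that $\cC(\cL,R\Omega_\tau)\ne\emptyset$ for some $R$ with $|\log R|\leqslant C\tau$. By local continuation it equals $1$.

We have found $v\in\cC(\cL,B_R)$. Its angular derivative lies in the kernel of $L$ and is orthogonal to $v$ in $L^2$, so $v$ is radial. It is negative in a disc and positive in the surrounding annulus, where it has a maximum at some radius $r_0$. Then $\partial_1v=v_r(r)\cos\theta$ has two Dirichlet nodal domains inside $B_{r_0}$ and further nodal domains outside. This contradicts Lemma \ref{lem:courant}.
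\end{proof}

\subsection{Theorem \ref{thm:convex}, second step: selecting the eigenfunction}

Let $\Omega\subset\R^2$ be bounded and convex, and $\lambda=\lambda_2(\Omega)$. Eigenfunctions are continuous in $\overline\Omega$, vanish on $\partial\Omega$, and are real analytic where neither they nor their gradients vanish.

A second eigenfunction has exactly two nodal domains. Otherwise its restriction to two nodal domains of opposite signs would minimize \eqref{eq:l2} and produce an eigenfunction vanishing on an open set, contrary to Lemma \ref{lem:zeros}. By the same lemma its zero set in $\Omega$ is a properly embedded $C^1$ curve on which the gradient does not vanish. Each component of this curve separates $\Omega$, so there is only one. To prove Theorem \ref{thm:convex} it remains to show that it is not closed.

\emph{Suppose that the zero set of a second eigenfunction $u$ is a Jordan curve $Z\subset\Omega$.} We may assume that $u<0$ in the domain $D$ bounded by $Z$. After multiplying $u$ by a large constant, the component $\cN$ of $\{|u|<4\}$ containing $Z$ is an annulus foliated by level curves, with $\overline\cN\subset\Omega$ and $\nabla u\neq0$ in $\overline\cN$. Put
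\[
U=D\cup\cN,\qquad\cN(a,b)=\{x\in\cN:\ a<u(x)<b\}.
\]

We introduce two auxiliary integrands. The first one provides a spectral parameter. Take a nontrivial smooth $h\geqslant0$ with compact support in $(M,\infty)$, where $M=\max_{\{u\leqslant-1\}}|\nabla u|/|u|$. Let
\[
\Theta(s,\xi)=|s|^ph(|\xi|/|s|)\ \text{ for }s<0,\qquad\Theta(s,\xi)=0\ \text{ for }s\geqslant0 .
\]
The set of points where $(u,\nabla u)\in\supp\Theta$ is a compact subset of $\cN(-1,0)$. We scale $h$ so that $\int\Theta(u,\nabla u)=1$.

The second integrand is the penalty. Let $\eta$ be smooth, positive in $\cN(1,2)$ and zero elsewhere. Let $b=\nabla u/u$, and choose $c_0>0$ with $|b|\geqslant3c_0$ in $\cN(1,2)$. Let $\zeta=\zeta(|\xi|/|s|)\in[0,1]$ be smooth, equal to $1$ for $|\xi|\leqslant c_0|s|$ and to $0$ for $|\xi|\geqslant2c_0|s|$. Define
\[
G(x,s,\xi)=\eta(x)\bigl[\zeta|s|^p+(1-\zeta)|(s,\xi)|^{p-2}|\xi-s\,b(x)|^2\bigr],\qquad\Pi(v,t)=\int_{\R^2}G(x-t,v,\nabla v)\,dx .
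\]
Let $T$ be the compact set of those $t\in\R^2$ for which the curve $\{x\in\cN:u(x)=3/2\}+t$ meets $\overline\Omega$.

\begin{lemma}\label{lem:rigid}
Let $w$ be a second eigenfunction, $t\in T$ and $\Pi(w,t)=0$. Then $\overline U+t\subset\Omega$, and $w=c\,u(\cdot-t)$ in $U+t$ for some $c\ne0$. In particular, $t$ is an interior point of $T$.
\end{lemma}

\begin{proof}
The quotient $w/u(\cdot-t)$ has zero gradient in $\cN(1,2)+t$, so it equals a constant $c$ there. This open set meets $\Omega$, so $c\neq0$ by Lemma \ref{lem:zeros}. Assume that $c=1$.

Consider the points of $(\cN(0,4)+t)\cap\Omega$ near which $w=u(\cdot-t)$. A limit of such points in $\cN(0,4)+t$ lies in $\Omega$, because $w$ is positive there. Also $\nabla w\ne0$ at that point, so $w$ is analytic near it. Hence the identity holds throughout $\cN(0,4)+t$, and $\overline U+t\subset\Omega$ by continuity and convexity. Thus $Z+t$ is the zero set of $w$, and both $w$ and $u(\cdot-t)$ are negative Dirichlet eigenfunctions of $D+t$. They are proportional by \cite{Lind}, and equal because their gradients agree on $Z+t$.
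\end{proof}

Take ovals $\Omega_n\supset\Omega$ converging to $\Omega$ in the Hausdorff sense, and put
\[
A_n=(n^{-2}s^2+|\xi|^2)^{p/2},\qquad B_n=(s^2+n^{-2p}|\xi|^2)^{p/2},
\]
\begin{equation}\label{eq:family}
\cL=A_n-\Lambda B_n+\beta\,\Theta+\delta\,G(x-t,\cdot,\cdot),\qquad J(v,t)=\int_{\Omega_n}\cL(x,v,\nabla v)\,dx .
\end{equation}
We have $|(B_n)_{\xi\xi}|=o(1)(|s|/n+|\xi|)^{p-2}$ uniformly, while $\Theta_{\xi\xi}$ and $G_{\xi\xi}$ vanish in a cone around $\{\xi=0\}$. So we can fix $r\in(0,1)$ with the following property. For large $n$, $0\leqslant\Lambda\leqslant\lambda+1$, $|\beta|\leqslant r$ and $0\leqslant\delta\leqslant r$, the Lagrangian \eqref{eq:family} is admissible, satisfies \eqref{eq:struct} with $\kappa=1/n$ and a fixed $C_0$, and $\cL\geqslant\frac12|\xi|^p-C|s|^p$. We also take $r$ so small that $|\xi|^p+\delta G$ is convex in $\xi$.

The following observation will be used twice.
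\begin{itemize}
\item[$(*)$] Let $v_n$ be solutions for \eqref{eq:family} in $\Omega_n$, with $(\Lambda,\beta,\delta,t)\to(\lambda,0,\delta_\infty,t_\infty)$. Then a subsequence of $v_n/\|v_n\|_p$ converges in $L^p(\R^2)\cap C^1_{\rm loc}(\Omega)$ to some $w\in\W(\Omega)$. If $\delta_\infty\Pi(w,t_\infty)=0$, then $w$ is a second eigenfunction.
\end{itemize}
Indeed, $J=0$ at a solution by Euler's identity, which bounds the sequence in $W^{1,p}(\R^2)$. Lemma \ref{lem:reg} gives the local convergence. The limit is a critical point of $\int(|\nabla w|^p-\lambda|w|^p)+\delta_\infty\Pi(w,t_\infty)$. The last term is nonnegative, so its derivative vanishes where its value does.

For a quadruple $(v,t,\beta,\delta)$ put $\rho=|\beta|+\|v(\cdot+t)-u\|_{C(\overline U)}$. Let $\cA_n(\Lambda)$ be the set of quadruples such that
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $0\leqslant\delta\leqslant r$ and $\rho\leqslant r$;
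\item $v\in\cC(\cL,\Omega_n)$, $\ \partial_t\Pi(v,t)=0$, and $\int\Theta(v,\nabla v)=1$;
\item the Hessian $J''(v,t)$, a quadratic form on $H_0^1(\Omega_n)\times\R^2$, has index at most one.
\end{enumerate}
For such a quadruple $v\geqslant3$ on $\partial U+t$, and $v$ is negative somewhere in $U+t$. Hence $\overline U+t\subset\Omega_n$ and $v>0$ in $\Omega_n\setminus(U+t)$.

\begin{lemma}\label{lem:exist}
There are $\Lambda_n\to\lambda$ and $0<\varepsilon_n\to0$ such that, for large $n$, the set $\cA_n(\Lambda_n)$ contains an element with $\delta\leqslant\varepsilon_n$ and $\rho\leqslant\varepsilon_n$.
\end{lemma}

\begin{proof}
Fix $\delta\in(0,r]$ and $\beta=0$. By a diagonal argument, it suffices to find elements with this $\delta$ for which $\Lambda\to\lambda$ and $\rho\to0$ as $n\to\infty$. It is enough to verify the convergence along a subsequence of any given subsequence. Define
\[
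\Lambda=\inf\Bigl\{\max_\pm\frac{\int A_n(v^\pm,\nabla v^\pm)+\delta\,\Pi(v^\pm,t)}{\int B_n(v^\pm,\nabla v^\pm)}:\ v\in\W(\Omega_n),\ v^\pm\not\equiv0,\ t\in T\Bigr\}.
\]
Testing with $(u,0)$ gives $\Lambda\leqslant\lambda+o(1)$. With this $\Lambda$ in \eqref{eq:family},
\begin{equation}\label{eq:min}
\text{no pair }(w,t')\in\W(\Omega_n)\times T\text{ has both }J(w^+,t')<0\text{ and }J(w^-,t')<0 .
\end{equation}
Normalize a minimizing sequence by $\|v^\pm\|_p=1$. Coercivity and convexity of $\cL$ in $\xi$ give a pair $(v,t)$ with $v^\pm\not\equiv0$ and $J(v^\pm,t)\leqslant0$.

\emph{The equation.} We claim that for any such pair, $v_\theta=(1-\theta)v^++\theta v^-$ is a solution for some $\theta\in(0,1)$. The function $v^+$ vanishes on a set of positive measure, so it is not a supersolution, by the weak Harnack inequality \cite{Tru}. Thus $\partial_vJ(v_0,t)y_0<0$ for some $y_0\geqslant0$. Likewise $\partial_vJ(v_1,t)y_1<0$ for some $y_1\leqslant0$. If the claim fails, a partition of unity extends these to a continuous path $y_\theta$ with $\partial_vJ(v_\theta,t)y_\theta<0$ on $[0,1]$. For small $\tau>0$, the functions $w_\theta=v_\theta+\tau y_\theta$ satisfy $J(w_\theta,t)<0$. The open sets $\{\theta:J(w_\theta^+,t)<0\}\ni0$ and $\{\theta:J(w_\theta^-,t)<0\}\ni1$ then cover $[0,1]$. So they intersect, contrary to \eqref{eq:min}.

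From now on $v$ denotes this solution. By Euler's identity, $J$ vanishes on the restriction of $v$ to each nodal domain. If there were three nodal domains, the claim applied to two of opposite signs would give a solution vanishing on an open set. So there are two, and $v$ has no interior singular zeros.

\emph{Convergence.} Let $n\to\infty$. Along a subsequence $t\to t_\infty$, and $v^\pm/\|v^\pm\|_p$ converge weakly to the two parts $z^\pm$ of a function $z\in\W(\Omega)$, with
\[
\|z^\pm\|_p=1,\qquad\int|\nabla z^\pm|^p+\delta\,\Pi(z^\pm,t_\infty)\leqslant\lim\Lambda\leqslant\lambda .
\]
So $z$ minimizes \eqref{eq:l2}. A positive combination of $z^\pm$ is then an eigenfunction, whence $\int|\nabla z^\pm|^p=\lambda$. It follows that $\Lambda\to\lambda$ and $\Pi(z^\pm,t_\infty)=0$. The limit $w$ in $(*)$ is a combination of $z^\pm$, so Lemma \ref{lem:rigid} applies to it.

Since $\beta=0$, the Lagrangian is even, and we may multiply $v$ by any nonzero constant. We can therefore arrange that $v(\cdot+t)\to u$ in $C^1(\overline U)$. For large $n$, the point $t$ is interior to $T$, the function $v$ is positive outside $U+t$, and $\partial_\nu v<0$ by Hopf's lemma. A further factor tending to $1$ gives $\int\Theta(v,\nabla v)=1$.

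\emph{Variations in $(v,t)$.} The zero set of $v$ is a smooth closed curve. Hence $d(w,t')=J(w^+,t')-J(w^-,t')$ is smooth near $(v,t)$ along finite-dimensional subspaces of $C_c^\infty(\Omega_n)\times\R^2$. At $(v,t)$ we have $d=J=0$ and
\[
\partial_vd\,\varphi=-2(p-1)\int_{\{v=0\}}\cL(x,0,\nabla v)\frac{\varphi}{|\nabla v|},
\]
so $\partial_vd\ne0$, while $\partial_vJ=0$. If $\partial_tJ\neq0$, there is a direction $X$ with $d'X=0$ and $J'X<0$. If $J'=0$ and (c) fails, there is $X$ with $d'X=0$ and $J''(X,X)<0$. In either case $J$ becomes negative along a curve in $\{d=0\}$ tangent to $X$, which contradicts \eqref{eq:min}. Thus $\partial_t\Pi=0$ and (c) holds. In particular $v\in\cC(\cL,\Omega_n)$.
\end{proof}

For fixed $n$, the set $\cA_n=\cA_n(\Lambda_n)$ is compact in $C^1(\overline\Omega_n)\times\R^4$. Indeed, the functions $v$ are bounded in $L^p$, since otherwise a normalized limit would be a solution vanishing in a translate of $U$. By Lemma \ref{lem:reg} they are precompact. Any limit changes sign, has index at most one, and is nonnegative outside $U+t$. It has no interior singular zeros by Lemmas \ref{lem:zeros} and \ref{lem:courant}, and $\partial_\nu v<0$ by Hopf's lemma. The remaining conditions are closed.

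In the spirit of Ekeland's principle, let $(v_n,t_n,\beta_n,\delta_n)$ minimize
\begin{equation}\label{eq:ekeland}
\delta+\sqrt{\varepsilon_n}\,\rho
\end{equation}
over $\cA_n$. By Lemma \ref{lem:exist}, both $\delta$ and $\rho$ tend to zero along these minimizers. For $\delta=0$ the Lagrangian \eqref{eq:family} is independent of $x$ and rotation invariant, so \emph{Proposition \ref{prop:smooth} gives $\delta_n>0$}. We shall reach a contradiction by decreasing $\delta$.

Pass to a subsequence as in $(*)$. The limit eigenfunction does not vanish identically in $U+t_\infty\subset\Omega$, so it is a nonzero multiple of $u(\cdot-t_\infty)$ there. Consequently $\overline U+t_\infty\subset\Omega$. After translating $\Omega_n$ and $v_n$ we may assume that $t_n=0$. Then
\[
v_n\to u\quad\text{in }C^1(\overline U)\text{ and, by Schauder estimates, in }C^\infty_{\rm loc}(\cN\setminus Z).
\]
The equations in (b) form the system
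\begin{equation}\label{eq:system}
\cE_\cL(v)=0,\qquad\partial_t\Pi(v,t)=0,\qquad\int\Theta(v,\nabla v)=1
\end{equation}
for $(v,t,\beta,\delta)$, where $v\in C^{2,\alpha}(\overline\Omega_n)$ vanishes on the boundary.

\begin{lemma}\label{lem:gap}
There is $C$ such that, for all large $n$, every solution $(\psi,\dot t,\dot\beta,\dot\delta)$ of the linearization of \eqref{eq:system} at $(v_n,0,\beta_n,\delta_n)$ satisfies
\[
\|\psi\|_{C(\overline U)}+|\dot t|+|\dot\beta|\leqslant C|\dot\delta| .
\]
\end{lemma}

\begin{proof}
Otherwise, along a subsequence, there are solutions $(\psi_n,\dot t_n,\dot\beta_n,\dot\delta_n)$ for which the left-hand side equals $1$ and $\dot\delta_n\to0$. Let $L_n$ and $Q_n$ correspond to $v_n$.

\emph{A nontrivial limit.} The first linearized equation is
\[
L_n\psi_n=r_n:=-\dot\beta_n\cE_\Theta(v_n)-\dot\delta_n\cE_G(v_n)-\delta_n\,\dot t_n\cdot\partial_t\cE_{G(\cdot-t)}(v_n)\big|_{t=0}.
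\]
Testing with $v_n$ and using \eqref{eq:system}, we get $\dot\beta_n=-\dot\delta_n\Pi(v_n,0)\to0$. Hence $r_n\to0$ with all derivatives. The supports of $r_n$ lie in a fixed compact subset of $\cN(-1,0)\cup\overline{\cN(1,2)}$.

The matrices $\partial_t^2\Pi(v_n,0)$ converge to $\partial_t^2\Pi(u,0)$, whose quadratic form is
\[
e\mapsto2\int\eta\,|(u,\nabla u)|^{p-2}u^2\,|\nabla\partial_e\log u|^2 .
\]
It is positive definite. Otherwise, by analyticity, $\partial_eu=cu$ in $\cN(0,4)$ for some $e\ne0$, and $e$ would be tangent to the closed curve $Z$ everywhere. The second linearized equation therefore gives $|\dot t_n|\leqslant C\|\psi_n\|_{C(\overline U)}$. So $\|\psi_n\|_{C(\overline U)}$ is bounded away from zero.

Outside the curve $\cN\cap\{u=2\}$ and inside the curve $\cN\cap\{u=-1\}$, the quotient $\psi_n/v_n$ is smooth, up to $\partial\Omega_n$, and
\begin{equation}\label{eq:quot}
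\dv\bigl(v_n^2\,\cL_{\xi\xi}\nabla(\psi_n/v_n)\bigr)=0 .
\end{equation}
Test this equation with truncations of $\psi_n/v_n$. No boundary term arises on $\partial\Omega_n$, since $v_n=0$ there. We find that in $\Omega_n\setminus\cN(-3,3)$ the function $|\psi_n/v_n|$ is bounded by its maximum on $\partial\cN(-3,3)$. So this maximum is bounded away from zero, and the functions $g_n=\partial_\nu\psi_n/\partial_\nu v_n$ are uniformly bounded on $\partial\Omega_n$.

In $\cN$, the coefficients $\cL_{\xi\xi}$ of $L_n$ converge uniformly to a uniformly elliptic matrix, and $\cL_{s\xi}\to0$ uniformly. The coefficients $\cL_{ss}$ converge off $Z$ and are at most $C(1+|v_n|^{p-2})$ in absolute value. As $\nabla u\ne0$ in $\overline\cN$, they are bounded in $L^q(\cN)$ for some $q>1$. By the Caccioppoli and De Giorgi--Nash estimates, a subsequence of $\psi_n$ converges locally uniformly in $\cN$, and smoothly off $Z$, to a solution $\psi\not\equiv0$ of the limit equation $L_\infty\psi=0$. The third linearized equation gives $\int\cE_\Theta(u)\psi=0$, whereas $\int\cE_\Theta(u)u=p$. So $\psi$ is not a multiple of $u$.

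\emph{Three nodal domains.} For the family \eqref{eq:family}, identity \eqref{eq:force} reads
\[
(p-1)\int_{\partial\Omega_n}\mu_v\,\nu=\delta\,\partial_t\Pi(v,t)-\int_{\Omega_n}\cE_\cL(v)\nabla v ,
\]
and $\mu_v$ does not depend on $\beta$, $\delta$ or small $t$. By \eqref{eq:system} and its linearization,
\[
\int_{\partial\Omega_n}\mu_{v_n}\nu=\int_{\partial\Omega_n}\mu_{v_n}g_n\,\nu=0 .
\]
These identities hold exactly because the position $t$ of the penalty is free. Let $c_n$ be the constants given by Lemma \ref{lem:lin}. They are bounded, so we may assume that $c_n\to c$. Put $\phi_n=\psi_n-c_nv_n$ and $\phi=\psi-cu\not\equiv0$. Then $L_n\phi_n=r_n$ and $L_\infty\phi=0$. By unique continuation, $\phi$ vanishes on no open subset of $\cN$.

If $\partial_\nu\phi_n\equiv0$, then $\phi_n=0$ outside the curve $\cN\cap\{u=2\}$, which is impossible for large $n$. Hence $\phi_n$ has three nodal domains $V_n^1,V_n^2,V_n^3$ whose closures meet $\partial\Omega_n$.

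The singular zeros of $\phi$ in $\cN(2,4)$ are isolated, by Lemma \ref{lem:HW}. By Sard's theorem there is a level curve $\gamma\subset\cN(2,4)$ of $u$ along which $\phi$ has only simple zeros. Each $V_n^i$ meets $\gamma$. Otherwise it would lie outside $\gamma$, and testing \eqref{eq:quot} with $\one_{V_n^i}\phi_n/v_n$ would show that $\phi_n/v_n$ is constant in $V_n^i$, hence zero. Since $\phi_n\to\phi$ in $C^1$ near $\gamma$, after passing to a subsequence each $V_n^i$ contains a fixed disc $O^i\subset\cN(2,4)$.

\emph{The contradiction.} Choose $a_n^2+b_n^2=1$ so that $z_n=(a_n\one_{V_n^1}+b_n\one_{V_n^2})\phi_n$ satisfies $Q_n(v_n^+,z_n)=0$. We have
\[
Q_n(z_n)=a_n^2\int_{V_n^1}r_n\phi_n+b_n^2\int_{V_n^2}r_n\phi_n\to0 .
\]
Every $\varphi\in C_c^\infty(\cN(2,4))$ also satisfies $Q_n(v_n^+,\varphi)=0$. By \eqref{eq:pos} and the Cauchy--Schwarz inequality,
\[
Q_n(z_n,\varphi)^2\leqslant Q_n(z_n)\,Q_n(\varphi)\to0 .
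\]
The functions $z_n$ are locally uniformly Lipschitz in $\cN(2,4)$, so a subsequence converges there to a solution $z$ of $L_\infty z=0$. It vanishes in $O^3$ and is a nonzero multiple of $\phi$ in $O^1$ or in $O^2$. This contradicts unique continuation in the annulus $\cN(2,4)$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:convex}]
Let $n$ be large. The linearization of \eqref{eq:system} in $(v,t,\beta)$ is Fredholm of index zero, and it is injective by Lemma \ref{lem:gap}. So \eqref{eq:system} has a smooth branch of solutions through our minimizer, parametrized by $\delta$ near $\delta_n>0$.

This branch lies in $\cA_n$. Condition (a), the sign change and the inequality $\partial_\nu v<0$ persist by continuity, so only (c) has to be checked. Since $\delta_n>0$, an element of the kernel of $J''(v_n,0)$ solves the first two linearized equations with $\dot\beta=\dot\delta=0$. After subtracting a multiple of $(v_n,0)$ it solves the third one as well, and so it vanishes. Thus the kernel is spanned by $(v_n,0)$. By homogeneity, $(v,0)$ remains in the kernel of $J''(v,t)$ along the branch. Hence the simple zero eigenvalue stays zero, and the index does not change.

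By Lemma \ref{lem:gap} and the bound on $\nabla v_n$ in $\overline U$, along the branch we have $|\rho(\delta)-\rho(\delta_n)|\leqslant C'|\delta-\delta_n|$ for $\delta$ close to $\delta_n$, where $C'$ does not depend on $n$. If $C'\sqrt{\varepsilon_n}<1$, a small decrease of $\delta$ decreases \eqref{eq:ekeland}. This contradicts minimality, so the nodal line of $u$ cannot be closed.
\end{proof}

\subsection{Theorem \ref{thm:steiner}}

We begin with a topological remark. Let $K\subset\Omega$ be compact, and let $O_K$ be the unbounded component of $\R^N\setminus K$. Every point outside $\Omega$ is the origin of a ray parallel to $e_1$ which misses $\Omega$. So $O_K\cup\Omega=\R^N$. Both sets are open and connected, and $\R^N$ is simply connected, hence $O_K\cap\Omega$ is connected.

If $K=\mathcal Z(u)$ lies in $\Omega$, it follows that $u$ has one sign in $O_K\cap\Omega$, and then one of $\supp u^\pm$ lies in $\Omega$. Since we may replace $u$ by $-u$ and $f(s)$ by $-f(-s)$, it suffices to derive a contradiction from
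\[
K:=\supp u^-\subset\Omega .
\]

The solution need not tend to zero at every boundary point. To allow for this, let $\widehat\Omega$ be the union of $\Omega$ and of all open sets on which $u$ has a positive essential infimum. It is open and bounded, and $\sigma_0(K)\subset\Omega$. So there is a smallest $a^*>0$ with $\sigma_{a^*}(K)\not\subset\widehat\Omega$.

Let $0\leqslant a<a^*$. By compactness of $\sigma_a(K)$, there are $C>0$ and $0\leqslant\varphi\in C_c^\infty(\Omega)$ with $|u^-\circ\sigma_a|\leqslant C(u^++\varphi)$ a.e. Thus $|P_au^-|\leqslant|u^-|+C(u^++\varphi)$, which implies $P_au^-\in\W(\Omega)$. Hence Lemma \ref{lem:pol} applies for all $a\in[0,a^*)$.

Choose $y=(y_1,y')\in K$ with $z=\sigma_{a^*}(y)\notin\widehat\Omega$. Let $(-\ell,\ell)\times\{y'\}$ be the section of $\Omega$ through $y$, and put $g(s)=u(s,y')$. Since $z_1>-y_1$ and $z\notin\Omega$, we have $z_1\geqslant\ell$. The point $y$ is the leftmost point of $K$ on this section, because a point further to the left would be reflected to $z$ for a smaller positive $a$. In particular $g(y_1)=0$. The points $(s,y')$ with $-\ell<s<y_1$, and those with $s$ close to $\ell$, belong to $O_K\cap\Omega$. In this connected set $u$ is nonnegative and $p$-superharmonic. By the strong maximum principle \cite{Vaz}, it is either positive or identically zero there.

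Suppose that $u\equiv0$ in $O_K\cap\Omega$. Take $x=(x_1,y')\in O_K\cap\Omega$ with $|y_1|<x_1<\ell$, and $a=(x_1+y_1)/2\in(0,a^*)$. Near $x$ we have $P_au=u^-\circ\sigma_a$. This function is nonpositive and vanishes at $x$, but not identically in any neighbourhood of $x$. By Lemma \ref{lem:pol}, this contradicts the strong maximum principle.

Hence $u>0$ in $O_K\cap\Omega$. Fix $s_1\in(|y_1|,\ell)$ with $g(s_1)>0$. By the mean value theorem, there is $s_0<y_1$ so close to $y_1$ that
\[
0<g(s_0)<g(s_1),\qquad g'(s_0)<0,\qquad s_0+s_1>0 .
\]
The zero extension of $u$ is continuous on almost every line parallel to $e_1$. As $z\notin\widehat\Omega$, we can find points $(z_{1,k},y_k')\to z$ on such lines with $u(z_{1,k},y_k')\to0$. Put $g_k(s)=u(s,y_k')$. For large $k$,
\[
0\leqslant g_k(z_{1,k})<g_k(s_0)<g_k(s_1),\qquad g_k'(s_0)<0,\qquad s_1<z_{1,k},\qquad s_0+z_{1,k}<2a^* .
\]
Let $s_2\in(s_1,z_{1,k})$ be the first point to the right of $s_1$ with $g_k(s_2)=g_k(s_0)$. This value is positive, so $(s_2,y_k')\in\Omega$ and $g_k'(s_2)\leqslant0$. Take $a=(s_0+s_2)/2\in(0,a^*)$. For $s$ near $s_2$,
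\[
P_au(s,y_k')=\min\{g_k(s),\,g_k(2a-s)\}>0 .
\]
The two functions under the minimum agree at $s_2$, and their derivatives there are $g_k'(s_2)\leqslant0$ and $-g_k'(s_0)>0$. So $P_au$ is not differentiable at the interior point $(s_2,y_k')$. But by Lemma \ref{lem:pol}, a multiple of $P_au$ coincides with a solution of \eqref{D} near this point, and solutions are $C^1$ in $\Omega$. This contradiction proves Theorem \ref{thm:steiner}. \qed

\section{Discussion}\label{sec:disc}

The proof of Theorem \ref{thm:steiner} uses the nonlinearity only through Lemma \ref{lem:pol}, the boundedness and interior $C^1$ regularity of solutions, and the strong maximum principle. It applies to any $f$ for which these are available.

A natural conjecture is that \eqref{eq:payne} holds in every bounded convex domain of $\R^N$ for both classes of nonlinearities. Theorem \ref{thm:convex} settles the planar resonant case, and \cite{Sun} the resonant case with $p=2$. We do not prove the remaining cases. For $N\geqslant3$, the separation arguments in Lemmas \ref{lem:lin} and \ref{lem:compact} are not available. In the superlinear case the relevant Morse index is two, so Courant's theorem no longer excludes the three nodal domains given by Lemma \ref{lem:lin}; see \cite{GT,GGP} for planar results with $p=2$ and powers that are close to linear or large. Finally, Theorem \ref{thm:convex} does not assert that the ends of the nodal line converge to two distinct boundary points, which is known for $p=2$ \cite{Al94}.

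\end{document}
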